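\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\SD}{\mathsf{D}}
\newcommand{\SK}{\mathsf{K}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\RHom}{\operatorname{\mathsf{RHom}}}
\newcommand{\RG}{\operatorname{\mathsf{R\Gamma}}}
\newcommand{\Cone}{\operatorname{\mathsf{Cone}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
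\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Exceptional collections via Demazure functors]{Exceptional collections on homogeneous spaces\\ via Demazure functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kuznetsov and Polishchuk that isotropic Grassmannians
carry exceptional collections of equivariant objects whose length is the rank of the Grothendieck group.
The argument does not depend on the type of the group, and it gives a full collection on every
$\BG/\BP$, as was first obtained by Samokhin and van der Kallen.
We filter the derived category of the flag variety by kernels of Demazure functors
and show that each step of the filtration adds one exceptional object.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

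Derived categories of projective homogeneous spaces of semisimple groups are known to have
full exceptional collections, but outside type $A$ the general constructions are long.
In this paper we obtain such collections from the $\PP^1$-fibrations of the flag variety
and elementary properties of the Weyl group.

\subsection{An overview of earlier work}

We work over an algebraically closed field $\kk$ of characteristic zero and write $\D(Y)$
for the bounded derived category of coherent sheaves on a smooth projective variety $Y$.
Objects $E_1,\dots,E_m$ of $\D(Y)$ form an {\sf exceptional collection} if
$$
\Ext^\bullet(E_i,E_i)=\kk
\qquad\text{and}\qquad
\Ext^\bullet(E_i,E_j)=0\quad\text{for $i>j$}.
$$
The collection is {\sf full} if it generates $\D(Y)$ as a triangulated category, and it has
{\sf expected length} if $m$ is the rank of $K_0(Y)$.
A full collection gives a basis of $K_0(Y)$, so it has expected length.

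Beilinson~\cite{Bei} found full exceptional collections on projective spaces, and Kapranov~\cite{Kap}
found them on quadrics and on homogeneous spaces of type $A$. The many special cases treated afterwards are
surveyed in~\cite{F24}. There are two general constructions.

Kuznetsov and Polishchuk~\cite{KP} produced collections of expected length in types $B$, $C$ and $D$.
They select blocks of irreducible equivariant bundles, check a criterion for these blocks using
the Littlewood--Richardson rule and invariant theory, and count the objects type by type.
In type $C$ their collections are full, by Fonarev~\cite{F22} and Guseva--Novikov~\cite{GN}.

Samokhin and van der Kallen~\cite{SvdK} produced full collections on all $\BG/\BP$, even over $\mathbb{Z}$;
see~\cite{AS} for an extension to twisted forms. Their proof has three main ingredients:
the theory of filtrations of representations of a Borel subgroup due to Mathieu, Polo and van der Kallen,
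a triangularity theorem in torus-equivariant $K$-theory, and a categorical version of
Steinberg's basis theorem~\cite{St}.

\subsection{The statement of results}

Our goal is a simple proof of the following.

\begin{theorem}\label{main}
Let $\BG$ be a simply connected semisimple group and $\BP\subset\BG$ any parabolic subgroup.
Then $\D(\BG/\BP)$ has a full exceptional collection, and in particular one of expected length,
all of whose objects admit a $\BG$-equivariant structure.
\end{theorem}

Taking $\BG$ of type $B$, $C$ or $D$, we recover the main result of Kuznetsov and Polishchuk
\cite[Thm.~1.2]{KP} together with \cite[Cor.~1.4]{KP}. In the stated generality the theorem is due to
Samokhin and van der Kallen. We use no result of either paper, and none of the ingredients listed above.
The standard facts that we do use are stated in Section~\ref{s-prelim}.

\subsection{An overview of the construction}

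Let $X=\BG/\BB$ be the flag variety. Each simple reflection $s$ gives a $\PP^1$-fibration $\pi_s$ of $X$
and a functor $\SD_s=\pi_s^*\pi_{s*}$. Composing along reduced words, we get a functor $\SD_w$ for
each element $w$ of the Weyl group. List these elements as $v_1,\dots,v_n$, compatibly with the Bruhat order,
and put
$$
\CN_i=\{F\in\D(X)\mid \SD_{v_j}F=0\ \text{for all $j>i$}\}.
$$
This chain of subcategories runs from $\CN_0=0$ to $\CN_n=\D(X)$. We show that $\CN_{i-1}$
is the orthogonal in $\CN_i$ to one exceptional object. Semiorthogonality and fullness
are then automatic, and there is nothing to count.

The key observation (Lemma~\ref{rank-one}) is that $\SD_{v_i}$ sends $\CN_i$ to sums of shifts of a single line bundle.
Hence $\CN_{i-1}$ is the orthogonal in $\CN_i$ to a single object $\CP\in\D(X)$, and we let $\CE_i$ be the
projection of $\CP$ to $\CN_i$. We also construct $\CQ\in\CN_i$ with $\dim\Ext^\bullet(\CP,\CQ)=1$.
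Both $\CP$ and $\CQ$ are built from one common line bundle and some smaller ones,
and the smaller ones project into $\CN_{i-1}$. It follows that $\Ext^\bullet(\CE_i,\CE_i)$ is one-dimensional too.
Finally, a part of the collection descends to $\BG/\BP$.

Several ideas here come from~\cite{SvdK}: ordering the collection by the Bruhat order,
attaching two objects to each Steinberg weight (our $\CP$ and $\CQ$ are modeled on the dual Joseph modules and
the relative Schubert modules used there), obtaining the exceptional object as a projection of the first one, and
finding the collection for $\BG/\BP$ inside that for $\BG/\BB$. The induction on weights is a variant of one used
in~\cite{An} and~\cite{SvdK}. The functors $\SD_w$ go back to Demazure~\cite{Dem}; for their braid and descent
properties, which we reprove, compare~\cite{AK}. Proposition~\ref{prop-q}$(i)$ is modeled on a familiar identity
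in the $0$-Hecke algebra, and a related picture for the coinvariant algebra of type $A$ appears in~\cite{Hu}.
What we add is the filtration by kernels and its analysis through Lemma~\ref{rank-one} and
Proposition~\ref{prop-q}. This is what makes the three ingredients of~\cite{SvdK} unnecessary.

\subsection{Further questions}

As in~\cite{KP} and~\cite{SvdK}, the objects are constructed as complexes, and we do not decide whether
they are vector bundles. Nor do we relate them to the particular blocks of \cite[Thm.~1.5]{KP}.
For the collections of~\cite{SvdK} both questions are raised in~\cite{GN}.

\subsection{The structure of the paper}

Section~\ref{s-prelim} fixes notation. Section~\ref{s-dem} treats the Demazure functors,
and Section~\ref{s-pq} the objects $\CP$ and $\CQ$. Theorem~\ref{main} is proved in Section~\ref{s-ec}.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

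\begin{itemize}
\item $\BT\subset\BB\subset\BG$ are a maximal torus and a Borel subgroup; the roots of $\BB$ are the \emph{negative} roots.
\item $\BW$ is the Weyl group, $S$ the set of simple reflections, $\ell$ the length function, and $\le$ the Bruhat order.
\item $\alpha_s$ and $\omega_s$ are the simple root and the fundamental weight of $s\in S$, and $\rho=\sum_s\omega_s$.
\item $(-,-)$ is a $\BW$-invariant scalar product on weights, and $|\lambda|$ is the norm of $\lambda$.
\item For $I\subset S$, the subgroup generated by $I$ is $\BW_I$, its longest element is $w_0^I$, and $w_0=w_0^S$.
\item $\BP_I\supset\BB$ is the parabolic subgroup with Weyl group $\BW_I$. We put $X=\BG/\BB$ and $X_I=\BG/\BP_I$,
and $\pi_I\colon X\to X_I$ is the projection. For $I=\{s\}$ we write $\BP_s$, $X_s$, $\pi_s$.
\end{itemize}

\subsection{The Weyl group}

We use the following textbook facts (see~\cite{BB}, \cite{Hum}).

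\begin{itemize}
\item[(W1)] Any two reduced words for $w$ are connected by braid moves. One has $x\le w$ if and only if
$x$ is the product of a subword of a given reduced word for $w$.
\item[(W2)] (Lifting property.) If $s\in S$, $x<xs$, $w<ws$ and $x\le ws$, then $x\le w$.
\item[(W3)] For a positive root $\beta$ with reflection $s_\beta$, one has $y<ys_\beta$ if and only if $y\beta$ is positive.
These relations generate the Bruhat order.
\item[(W4)] A coset $\BW_Ix$ has a unique longest element. It is the only element $w$ of the coset with $sw<w$ for all $s\in I$.
\item[(W5)] Each $\BW$-orbit of weights contains exactly one antidominant weight $\eta$. Its stabilizer is $\BW_I$,
where $I=\{s\mid(\eta,\alpha_s)=0\}$.
\end{itemize}

Since $ys_\beta\eta-y\eta=-\langle\eta,\beta^\vee\rangle\,y\beta$, it follows from (W3) that for antidominant $\eta$
\begin{equation}\label{height}
y\le z\ \text{ and }\ y\eta\ne z\eta\quad\Longrightarrow\quad (y\eta,\rho)<(z\eta,\rho).
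\end{equation}
Also, scalar products of dominant weights are nonnegative, so
\begin{equation}\label{longer}
|\mu+\nu|>|\mu|\qquad\text{if $\mu,\nu$ are dominant and $\nu\ne0$}.
\end{equation}

\subsection{Steinberg weights}

Let $\lambda$ be a weight. By (W5), the elements $w\in\BW$ for which $w\lambda$ is antidominant form a coset $\BW_Ix$.
We denote its longest element by $w(\lambda)$. For $w\in\BW$ put
$$
\rho_w=\sum_{s\in S,\ sw>w}\omega_s,\qquad \lambda_w=-w^{-1}\rho_w .
$$
Up to conventions, the $\lambda_w$ are the weights introduced by Steinberg~\cite{St}.

\begin{lemma}\label{chambers}
$(i)$ Among the weights $\lambda$ with $w(\lambda)=w$ there is a unique one of smallest norm, namely $\lambda_w$.

\noindent
$(ii)$ If $w=w(\lambda)$, $s\in S$ and $ws>w$, then $w(s\lambda)=ws$ and $(\lambda,\alpha_s)<0$.
\end{lemma}
\begin{proof}
$(i)$ By (W4) and (W5), $w(\lambda)=w$ means that $w\lambda$ is antidominant and $(w\lambda,\alpha_s)\ne0$ whenever $sw>w$.
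Equivalently, $-w\lambda=\rho_w+\nu$ with $\nu$ dominant. Now apply~\eqref{longer}.

$(ii)$ The coset attached to $s\lambda$ is that of $\lambda$ multiplied by $s$ on the right.
Its elements have length at most $\ell(w)+1$, so $ws$ is the longest one. In particular $s\lambda\ne\lambda$, that is,
$(\lambda,\alpha_s)\neq0$. Finally, $(\lambda,\alpha_s)=(w\lambda,w\alpha_s)\le0$ because $w\alpha_s$ is positive.
\end{proof}

\subsection{Derived categories}

All functors are derived, and $E^\perp=\{F\mid\RHom(E,F)=0\}$.
The functors $\pi_I^*$ are fully faithful, since $\pi_{I*}\CO_X\cong\CO_{X_I}$.
Besides flat base change and the projection formula we need three facts.

\begin{itemize}
\item[(D1)] (\cite{Bon}) Let $E_1,\dots,E_m$ be an exceptional collection in $\D(Y)$ and $\CN=\bigcap E_j^\perp$.
The embedding of $\CN$ has an exact left adjoint $\LL=\LL_{E_1}\circ\dots\circ\LL_{E_m}$, where
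$\LL_EF=\Cone(\RHom(E,F)\otimes E\to F)$. The collection is full if and only if $\CN=0$.
\item[(D2)] (\cite{Or}) Let $\pi\colon Y\to Y'$ be a $\PP^1$-bundle and $\CL$ a line bundle of degree $1$ on its fibers.
If $F\in\D(Y)$ and $\pi_*F=0$, then $F\otimes\CL\in\pi^*\D(Y')$.
\item[(D3)] (\cite{Hir}) If $f\colon Z\to Y$ is a birational morphism of smooth projective varieties, then $f_*\CO_Z\cong\CO_Y$.
\end{itemize}

\subsection{Equivariant objects and their weights}

Let $\D^\BG(X)$ be the bounded derived category of $\BG$-equivariant coherent sheaves on $X$.
Tensor products, duals, pullbacks and pushforwards along equivariant maps, and the adjunction morphisms
are defined equivariantly and commute with forgetting the equivariant structure (see \cite[App.~A]{MR}).
In particular, if $E$ and $F$ are equivariant, then $\RHom(E,F)$ is a complex of representations of $\BG$
and $\LL_EF$ is equivariant. We omit the forgetful functor from the notation.

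Taking the fiber at the base point identifies equivariant coherent sheaves on $X$ with finite-dimensional representations of $\BB$.
The character $\lambda$ corresponds to a line bundle $\CO(\lambda)$, which has degree $\langle\lambda,\alpha_s^\vee\rangle$
on the fibers of the $\PP^1$-bundle $\pi_s$.

For $F\in\D^\BG(X)$ let $m_\mu(F)$ be the dimension of the $\mu$-weight space in the total cohomology of the fiber of $F$.
We call $\mu$ a {\sf weight of $F$} if $m_\mu(F)\ne0$. Note that $m_\mu(F^\vee)=m_{-\mu}(F)$.
As $\BB$ is solvable, $F$ is an iterated extension of shifts of line bundles, in which $\CO(\mu)$ occurs $m_\mu(F)$ times.

Define a strict partial order on weights by
$$
\mu\prec\lambda\quad\text{if}\quad |\mu|<|\lambda|,\quad\text{or}\quad |\mu|=|\lambda|\ \text{and}\ (\mu,\rho)<(\lambda,\rho).
$$
Every weight has finitely many predecessors. We say that $F$ has {\sf leading weight} $\lambda$ if $m_\lambda(F)=1$
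and all other weights of $F$ precede $\lambda$. Writing $F$ as an iterated extension, we get the following.

\begin{lemma}\label{leading}
Let $\Phi$ be an exact functor from $\D(X)$ to a triangulated category, with $\Phi(\CO(\mu))=0$ for all $\mu\prec\lambda$.
If $F$ has leading weight $\lambda$, then $\Phi(F)$ is isomorphic to a shift of $\Phi(\CO(\lambda))$. \qed
\end{lemma}

\section{Demazure functors}\label{s-dem}

\subsection{The relations}

For $s\in S$ put $\SD_s=\pi_s^*\pi_{s*}$. As $\pi_s^*$ is fully faithful, the adjunction morphism extends to a functorial triangle
\begin{equation}\label{triangle}
\SK_sF\to\SD_sF\to F\to\SK_sF[1],
\end{equation}
where $\SK_s$ is an exact functor with $\SD_s\SK_s=0$ and $\SK_s\SD_s=0$.
An object $F$ lies in $\pi_s^*\D(X_s)$ if and only if $\SD_sF\cong F$.
The functors $\SD_s$ and $\SK_s$ act on $\D^\BG(X)$ as well, and the relations below hold there with the same proof.

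\begin{lemma}\label{braid}
If $s_1\cdots s_l$ is a reduced word for $w_0^I$, then $\SD_{s_1}\cdots\SD_{s_l}\cong\pi_I^*\pi_{I*}$.
\end{lemma}
\begin{proof}
The variety
$$
Z=\{(x_0,\dots,x_l)\in X^{l+1}\mid \pi_{s_j}(x_{j-1})=\pi_{s_j}(x_j)\ \text{for $1\le j\le l$}\}
$$
is a tower of $\PP^1$-bundles over $X$. Let $p_0,p_l\colon Z\to X$ be the first and the last projection.
By base change, $\SD_{s_1}\cdots\SD_{s_l}\cong p_{0*}p_l^*$.
Over each point $x_0$, the morphism $f=(p_0,p_l)\colon Z\to X\times_{X_I}X$ is the Bott--Samelson map onto $\BP_I/\BB$.
Since the word is reduced, $f$ is birational by the Bruhat decomposition. Let $q_1,q_2$ be the projections of $X\times_{X_I}X$.
Then (D3), the projection formula and base change give
$$
p_{0*}p_l^*\cong q_{1*}f_*f^*q_2^*\cong q_{1*}q_2^*\cong\pi_I^*\pi_{I*},
$$
as required.
\end{proof}

\begin{corollary}\label{descent}
If $\SD_sF\cong F$ for all $s\in I$, then $F\cong\pi_I^*\pi_{I*}F$. \qed
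\end{corollary}

For two-element sets $I$, Lemma~\ref{braid} shows that the $\SD_s$ satisfy the braid relations.
So by (W1) the {\sf Demazure functor} $\SD_w=\SD_{s_1}\cdots\SD_{s_l}$, where $w=s_1\cdots s_l$ is a reduced word,
depends only on $w$ up to isomorphism. Since $\SD_s\SD_s\cong\SD_s$, we have
\begin{equation}\label{hecke}
\SD_s\SD_w\cong\SD_{\max(w,sw)},\qquad \SD_w\SD_s\cong\SD_{\max(w,ws)} .
\end{equation}

\subsection{The key observation}

\begin{lemma}\label{rank-one}
Let $w\in\BW$ and $F\in\D(X)$. Assume that $\SD_xF=0$ for all $x>w$. Then the evaluation morphism
$$
\RHom(\CO(-\rho_w),\SD_wF)\otimes\CO(-\rho_w)\to\SD_wF
$$
is an isomorphism.
\end{lemma}
\begin{proof}
We claim that $F'=\SD_wF\otimes\CO(\rho_w)$ lies in $\pi_s^*\D(X_s)$ for every $s\in S$.
If $sw<w$, then both factors are pullbacks from $X_s$.
If $sw>w$, then $\SD_s\SD_wF\cong\SD_{sw}F=0$ and $\CO(\rho_w)$ has degree $1$ on the fibers of $\pi_s$, so (D2) applies.
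By Corollary~\ref{descent} with $I=S$, the object $F'$ is a pullback from a point.
Hence $\RG(F')\otimes\CO_X\to F'$ is an isomorphism.
\end{proof}

\subsection{The action on weights}

Let $s\in S$ and $\alpha=\alpha_s$. The cohomology of line bundles on $\BP_s/\BB\cong\PP^1$ gives the following
description of $\SD_s\CO(\mu)$ (see \cite[II.5.2]{Jan}).
If $(\mu,\alpha)\ge0$, it is a vector bundle with weights $\mu,\mu-\alpha,\dots,s\mu$, each of multiplicity one,
and it surjects onto $\CO(\mu)$. If $(\mu,\alpha)<0$, its weights are $\mu+\alpha,\dots,s\mu-\alpha$
(there are none when $s\mu=\mu+\alpha$). Therefore the weights of $\SK_s\CO(\mu)$, each of multiplicity one, are
\begin{equation}\label{k-weights}
\begin{cases}
\mu-\alpha,\ \mu-2\alpha,\ \dots,\ s\mu, & \text{if $(\mu,\alpha)>0$},\\
\text{none}, & \text{if $(\mu,\alpha)=0$},\\
\mu,\ \mu+\alpha,\ \dots,\ s\mu-\alpha, & \text{if $(\mu,\alpha)<0$}.
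\end{cases}
\end{equation}
Note that the interior points of the segment $[\mu,s\mu]$ have norm less than $|\mu|$.

Denote by $s\star\mu$ the element of $\{\mu,s\mu\}$ whose scalar product with $\alpha_s$ is nonnegative.
Iterated expressions such as $s'\star s\star\mu$ are evaluated from right to left.

\begin{lemma}\label{weights}
Suppose that all weights of $F\in\D^\BG(X)$ have norm at most $r$.
Then the same holds for $\SK_sF$ and $\SD_sF$, and
$$
m_\mu(\SD_sF)=m_{s\star\mu}(F)\qquad\text{whenever $|\mu|=r$}.
$$
\end{lemma}
\begin{proof}
Every weight $\nu$ of $\SK_sF$ satisfies either $|\nu|<r$, or $|\nu|=r$ and $(\nu,\alpha_s)<0$.
Indeed, for line bundles this is visible in~\eqref{k-weights}, and it is preserved by shifts and extensions.
In particular, $\nu=s\star\mu$ is not a weight of $\SK_sF$. The triangle~\eqref{triangle} now gives the bound for $\SD_sF$
and the equality $m_\nu(\SD_sF)=m_\nu(F)$. The fiber of $\SD_sF$ is a complex of representations of $\BP_s$,
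so its multiplicities are $s$-invariant and $m_\mu(\SD_sF)=m_\nu(\SD_sF)$.
\end{proof}

We will iterate this along a reduced word $w=s_1\cdots s_l$. Let $\eta$ be antidominant and put $\eta_j=s_j\cdots s_1\eta$.
By (W3) we have $(\eta_{j-1},\alpha_{s_j})=(\eta,s_1\cdots s_{j-1}\alpha_{s_j})\le0$.
Hence $s_j\star\eta_{j-1}=\eta_j$ and $s_j\star(-\eta_j)=-\eta_{j-1}$, so that
\begin{equation}\label{chain}
s_l\star\dots\star s_1\star\eta=w^{-1}\eta,
\qquad
s_1\star\dots\star s_l\star(-w^{-1}\eta)=-\eta .
\end{equation}

\section{Two families of equivariant objects}\label{s-pq}

For each weight $\lambda$ we construct two objects with leading weight $\lambda$.

\subsection{The objects $\CP_\lambda$}

\begin{proposition}\label{prop-p}
Let $\lambda$ be a weight and $w=w(\lambda)$. There is $\CP_\lambda\in\D^\BG(X)$ such that

\noindent
$(i)$ $\RHom(\CP_\lambda,F)\cong\RHom(\CO(w\lambda),\SD_wF)$ for all $F\in\D(X)$;

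\noindent
$(ii)$ $\CP_\lambda$ has leading weight $\lambda$.
\end{proposition}
\begin{proof}
Put $\eta=w\lambda$, choose a reduced word $w=s_1\cdots s_l$, and set
$$
\CP_\lambda=\big(\SD_{s_l}\cdots\SD_{s_1}\CO(-\eta)\big)^\vee .
$$
By the projection formula,
$$
\RG(\SD_sF'\otimes F)\cong\RG(\pi_{s*}F'\otimes\pi_{s*}F)\cong\RG(F'\otimes\SD_sF).
$$
Applying this $l$ times gives $(i)$.

By Lemma~\ref{weights}, all weights of $\CP_\lambda$ have norm at most $|\lambda|$, and for $|\mu|=|\lambda|$ we have
$$
m_\mu(\CP_\lambda)=
\begin{cases}
1, & \text{if $s_1\star\dots\star s_l\star(-\mu)=-\eta$},\\
0, & \text{otherwise}.
\end{cases}
$$
By~\eqref{chain}, the first case occurs for $\mu=\lambda$. Whenever it occurs, we have $x\mu=\eta$ for the product $x$ of
some subword of $s_1\cdots s_l$. Then $\mu=x^{-1}\eta$, $\lambda=w^{-1}\eta$ and $x^{-1}\le w^{-1}$.
By~\eqref{height}, either $\mu=\lambda$ or $\mu\prec\lambda$.
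\end{proof}

\subsection{The objects $\CQ_\lambda$}

\begin{proposition}\label{prop-q}
Let $\lambda$ be a weight and $w=w(\lambda)$. There is $\CQ_\lambda\in\D^\BG(X)$ such that

\noindent
$(i)$ $\SD_x\CQ_\lambda=0$ unless $x\le w$;

\noindent
$(ii)$ $m_\lambda(\CQ_\lambda)=1$, and all other weights of $\CQ_\lambda$ have norm less than $|\lambda|$.

\noindent
In particular, $\CQ_\lambda$ has leading weight $\lambda$.
\end{proposition}
\begin{proof}
We use descending induction on $\ell(w)$. If $w=w_0$, then $(i)$ is vacuous and we take $\CQ_\lambda=\CO(\lambda)$.
Otherwise choose $s\in S$ with $ws>w$. By Lemma~\ref{chambers}$(ii)$ we have $w(s\lambda)=ws$ and $(s\lambda,\alpha_s)>0$. Set
$$
\CQ_\lambda=\SK_s\CQ_{s\lambda}.
$$
The object $\CQ_{s\lambda}$ is an iterated extension of shifts of line bundles, one of which is $\CO(s\lambda)$,
while the others have weights of smaller norm. Applying~\eqref{k-weights} to each of them gives $(ii)$.

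Suppose that $\SD_x\CQ_\lambda\ne0$. Then $xs>x$, for otherwise $\SD_x\SK_s\cong\SD_x\SD_s\SK_s=0$.
So~\eqref{triangle} and~\eqref{hecke} give a triangle
$$
\SD_x\CQ_\lambda\to\SD_{xs}\CQ_{s\lambda}\to\SD_x\CQ_{s\lambda}.
$$
One of the last two terms is nonzero, so by induction $xs\le ws$ or $x\le ws$.
In both cases $x\le ws$, and (W2) gives $x\le w$.
\end{proof}

\subsection{The pairing at a Steinberg weight}

\begin{proposition}\label{pairing}
If $w\in\BW$ and $\lambda=\lambda_w$, then $\dim\Ext^\bullet(\CP_\lambda,\CQ_\lambda)=1$, where $\Ext$ is taken in $\D(X)$.
\end{proposition}
\begin{proof}
We have $w(\lambda)=w$ and $w\lambda=-\rho_w$. By Proposition~\ref{prop-p}$(i)$, the space in question is isomorphic to
$V=\Ext^\bullet(\CO(-\rho_w),\SD_w\CQ_\lambda)$, which is a representation of $\BG$.
By Proposition~\ref{prop-q}$(i)$, Lemma~\ref{rank-one} applies to $\CQ_\lambda$. The evaluation morphism is equivariant, so
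the multiplicity of a weight $\nu$ in $V$ equals $m_{\nu-\rho_w}(\SD_w\CQ_\lambda)$.

By Lemma~\ref{weights}, all weights of $\SD_w\CQ_\lambda$ have norm at most $|\lambda|=|\rho_w|$.
If $V$ had a nonzero weight, then by $\BW$-invariance it would have a nonzero antidominant weight $\nu$,
and $|\nu-\rho_w|>|\rho_w|$ by~\eqref{longer}. So $V$ has no nonzero weights.
Using Lemma~\ref{weights} and the first equality of~\eqref{chain} with $\eta=-\rho_w$, we conclude that
$\dim V=m_{-\rho_w}(\SD_w\CQ_\lambda)=m_\lambda(\CQ_\lambda)=1$.
\end{proof}

\section{Exceptional collections}\label{s-ec}

\subsection{The filtration}

Write $\BW=\{v_1,\dots,v_n\}$ so that $v_i<v_j$ implies $i<j$; for instance, order the elements by length.
For $0\le i\le n$ consider the triangulated subcategory
$$
\CN_i=\{F\in\D(X)\mid \SD_{v_j}F=0\ \text{for all $j>i$}\}.
$$
Since $\SD_{v_1}$ is the identity functor,
$$
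0=\CN_0\subset\CN_1\subset\dots\subset\CN_n=\D(X).
$$
Parts $(i)$ of Propositions~\ref{prop-p} and~\ref{prop-q} show that
\begin{equation}\label{position}
w(\mu)=v_j\quad\Longrightarrow\quad \CN_{j-1}\subset\CP_\mu^\perp\quad\text{and}\quad\CQ_\mu\in\CN_j .
\end{equation}
If $w=v_i$ and $F\in\CN_i$, then $\SD_wF\cong\RHom(\CP_{\lambda_w},F)\otimes\CO(-\rho_w)$ by Lemma~\ref{rank-one} and
Proposition~\ref{prop-p}$(i)$. Therefore
\begin{equation}\label{step}
\CN_{i-1}=\CN_i\cap\CP_{\lambda_w}^\perp\qquad\text{for $w=v_i$}.
\end{equation}

\subsection{The flag variety}

\begin{proposition}\label{flag}
For each $1\le i\le n$ there is an exceptional object $\CE_i\in\CN_i$, admitting a $\BG$-equivariant structure,
such that $\CN_{i-1}=\CN_i\cap\CE_i^\perp$. Consequently, $\CE_1,\dots,\CE_n$ is a full exceptional collection in $\D(X)$.
\end{proposition}
\begin{proof}
We use descending induction on $i$. The objects $\CE_{i+1},\dots,\CE_n$ already constructed form an exceptional
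collection (empty if $i=n$), and $\CN_i=\bigcap_{j>i}\CE_j^\perp$. Let $\LL\colon\D(X)\to\CN_i$ be the left adjoint
of the embedding, given by (D1). Put $w=v_i$, $\lambda=\lambda_w$, and
$$
\CE_i=\LL\CP_\lambda .
$$
This object is equivariant, because $\CP_\lambda$ and $\CE_{i+1},\dots,\CE_n$ are. By adjunction,
\begin{equation}\label{adj}
\RHom(\CE_i,F)\cong\RHom(\CP_\lambda,F)\qquad\text{for $F\in\CN_i$}.
\end{equation}
So~\eqref{step} gives $\CN_{i-1}=\CN_i\cap\CE_i^\perp$. It remains to show that $\CE_i$ is exceptional.

Consider the exact functor $\Phi(F)=\RHom(\CP_\lambda,\LL F)$ on $\D(X)$. We claim that
\begin{equation}\label{claim}
\Phi(\CO(\mu))=0\qquad\text{for all $\mu\prec\lambda$}.
\end{equation}
By induction on $\mu$ with respect to $\prec$ and Lemma~\ref{leading}, it suffices to find one object with leading weight $\mu$
that is killed by $\Phi$. Let $w(\mu)=v_j$. Since $|\mu|\le|\lambda|$ and $\mu\ne\lambda$,
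Lemma~\ref{chambers}$(i)$ shows that $j\ne i$. Now we use~\eqref{position}.
\begin{itemize}
\item If $j>i$, then $\CN_i\subset\CP_\mu^\perp$. Hence $\LL\CP_\mu=0$ and $\Phi(\CP_\mu)=0$.
\item If $j<i$, then $\CQ_\mu\in\CN_{i-1}$. Hence $\LL\CQ_\mu\cong\CQ_\mu$, and $\Phi(\CQ_\mu)=0$ by~\eqref{step}.
\end{itemize}
This proves~\eqref{claim}.

By Lemma~\ref{leading} again, $\Phi(\CP_\lambda)$ and $\Phi(\CQ_\lambda)$ are both shifts of $\Phi(\CO(\lambda))$.
The first is $\RHom(\CE_i,\CE_i)$ by~\eqref{adj}. The second is $\RHom(\CP_\lambda,\CQ_\lambda)$, because $\CQ_\lambda\in\CN_i$.
By Proposition~\ref{pairing}, the space $\Ext^\bullet(\CE_i,\CE_i)$ is one-dimensional, so it is spanned by the identity.

Finally, $\bigcap_j\CE_j^\perp=\CN_0=0$, so the collection is full by (D1).
\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{e-descends}
If $s\in S$ and $v_is<v_i$, then $\SD_s\CE_i\cong\CE_i$.
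\end{lemma}
\begin{proof}
By~\eqref{hecke}, the functor $\SD_s$ preserves $\CN_i$, hence so does $\SK_s$.
Moreover, $\SD_{v_i}\SK_s\cong\SD_{v_i}\SD_s\SK_s=0$. Thus $\SK_s\CE_i\in\CN_{i-1}\subset\CE_i^\perp$.
So the morphism $\CE_i\to\SK_s\CE_i[1]$ in~\eqref{triangle} vanishes, and $\CE_i$ is a direct summand of $\SD_s\CE_i$.
Then $\SK_s\CE_i$ is a direct summand of $\SK_s\SD_s\CE_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After conjugation we may assume that $\BP=\BP_I$. Put $\pi=\pi_I$ and
$$
J=\{\,i\mid v_is<v_i\ \text{for all $s\in I$}\,\}.
$$
For $i\in J$ we have $\CE_i\cong\pi^*\pi_*\CE_i$ by Lemma~\ref{e-descends} and Corollary~\ref{descent}.
Since $\pi^*$ is fully faithful, the equivariant objects $\pi_*\CE_i$, $i\in J$, form an exceptional collection in $\D(\BG/\BP)$.

Let $F\in\D(\BG/\BP)$ be nonzero, and let $i\geq1$ be the smallest index with $\pi^*F\in\CN_i$. Then $\SD_{v_i}\pi^*F\ne0$.
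If $v_is>v_i$ for some $s\in I$, then
$$
0=\SD_{v_is}\pi^*F\cong\SD_{v_i}\SD_s\pi^*F\cong\SD_{v_i}\pi^*F,
$$
a contradiction. Hence $i\in J$. As $\pi^*F$ lies in $\CN_i$ but not in $\CN_{i-1}$, Proposition~\ref{flag} gives
$$
\RHom(\pi_*\CE_i,F)\cong\RHom(\CE_i,\pi^*F)\ne0 .
$$
By (D1) the collection is full, and therefore its length is the rank of $K_0(\BG/\BP)$.
\end{proof}

\begin{remark}
The characteristic of $\kk$ enters only through (D3), which is applied to Bott--Samelson maps.
For these maps the conclusion of (D3) holds in every characteristic \cite[Thm.~3.4.3]{BK}.
So the proof works over any algebraically closed field.
\end{remark}

\begin{thebibliography}{SvdK}

\bibitem[An]{An}
A.~Ananyevskiy, \emph{On the algebraic $K$-theory of some homogeneous varieties},
Doc. Math. \textbf{17} (2012), 167--193.

\bibitem[AS]{AS}
A.~Ananyevskiy, A.~Samokhin, \emph{Semiorthogonal decompositions for families of twisted flag varieties},
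arXiv:2609.05203.

\bibitem[AK]{AK}
S.~Arkhipov, T.~Kanstrup, \emph{Demazure descent and representations of reductive groups},
arXiv:1303.3780.

\bibitem[Bei]{Bei}
A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra},
Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BB]{BB}
A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[Bon]{Bon}
A.~Bondal, \emph{Representations of associative algebras and coherent sheaves},
Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[BK]{BK}
M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[Dem]{Dem}
M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem[F22]{F22}
A.~Fonarev, \emph{Full exceptional collections on Lagrangian Grassmannians},
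Int. Math. Res. Not. (2022), no.~2, 1081--1122.

\bibitem[F24]{F24}
A.~Fonarev, \emph{Derived categories of Grassmannians: a survey},
Uspekhi Mat. Nauk \textbf{79} (2024), no.~5, 61--100.

\bibitem[GN]{GN}
L.~Guseva, A.~Novikov, \emph{Full exceptional collections on the isotropic Grassmannians},
arXiv:2505.13005.

\bibitem[Hir]{Hir}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero},
Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem[Hu]{Hu}
J.~Huang, \emph{$0$-Hecke algebra actions on coinvariants and flags}, arXiv:1211.3349.

\bibitem[Hum]{Hum}
J.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

\bibitem[Jan]{Jan}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kap]{Kap}
M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces},
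Invent. Math. \textbf{92} (1988), 479--508.

\bibitem[KP]{KP}
A.~Kuznetsov, A.~Polishchuk, \emph{Exceptional collections on isotropic Grassmannians},
J. Eur. Math. Soc. \textbf{18} (2016), 507--574; arXiv:1110.5607.

\bibitem[MR]{MR}
C.~Mautner, S.~Riche, \emph{On the exotic $t$-structure in positive characteristic},
Int. Math. Res. Not. (2016), no.~18, 5727--5774.

\bibitem[Or]{Or}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves},
Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem[SvdK]{SvdK}
A.~Samokhin, W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional
collections on generalized flag varieties over $\mathbb{Z}$}, arXiv:2407.13653.

\bibitem[St]{St}
R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975), 173--177.

\end{thebibliography}

\end{document}
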